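\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\Ropt}{R_{\mathrm{OPT}}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\claim}[1]{\medskip\par\noindent\underline{Claim #1:}\ }

\title{Minmax Regret for the Number of Late Jobs with Interval Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the late jobs problem, $n$ jobs with processing times and due dates must be ordered on one machine so that as few as possible miss their due dates. With exact data this takes $O(n\log n)$ time. In the minmax {\em regret} version the data are only known to lie in intervals, and the order should minimize the worst-case excess over the number of late jobs that is optimal in hindsight.

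This paper determines the complexity of the regret problem for each kind of uncertain parameter. With interval processing times it is $\Sigma_2^p$-complete and strongly NP-hard, even if all jobs share one due date and the question is whether regret $1$ is achievable. With interval due dates it is strongly NP-complete. For unit-length jobs with interval weights it can be solved in $O(n^3)$ time.

For interval processing times and a common due date, we also give a polynomial time algorithm whose regret is at most $\min\{2R+4,\,6R\}$, where $R$ is the optimal regret. We know of no earlier approximation guarantee for this problem. A ratio below $2$ is impossible unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Minimizing the number of late jobs on one machine, written $1||\sum U_j$, is one of the oldest problems in scheduling. Every job $j$ has a {\em processing time} $p_j$ and a {\em due date} $d_j$. The jobs run one after another, and a job is {\em late} if it completes after its due date. Moore's algorithm \cite{Moore} finds a sequence with the fewest late jobs in $O(n\log n)$ time. If jobs have {\em weights}, minimizing the late weight is NP-hard in general, but a greedy algorithm solves it when all $p_j=1$.

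The sequence must often be fixed before the data are known. In the interval model of robust optimization \cite{KY}, the input gives only a range for each uncertain parameter. A choice of values from these ranges is a {\em scenario}. The {\em regret} of a sequence in a scenario is its cost minus the optimal cost for that scenario. The objective is to find a sequence whose maximum regret is as small as possible. We write $\Ropt$ for this smallest value.

With interval processing times, the regret versions of the other classical sequencing problems have been classified. Maximum lateness remains polynomial \cite{Kas05}, while total completion time \cite{LA} and the two-machine flow shop \cite{SS} become NP-hard. For the number of late jobs, hardness is known for the min-max criterion with explicitly listed scenarios \cite{AD,AAK}, and for budgeted uncertainty \cite{GS26}.

Less is known about late jobs with intervals. Drwal \cite{Dr17} gives a heuristic for interval processing times and a common due date, and asks for efficient approximation methods. Drwal and J\'ozefczyk \cite{DJ} give an exact branch and bound method. The paper \cite{Dr17} states that the unweighted problem is NP-hard, referring to a separate work that we have not seen, so we claim no priority for ordinary NP-hardness. The later paper \cite{Dr18} reports that neither polynomial algorithms nor hardness results are known for interval processing times, or for the interval weight problem studied in \cite{Kas08}. For unit-length jobs, the weight problem is polynomial if there is a common due date \cite{Av01,Conde}, and the unweighted problem with interval due dates is polynomial \cite{Dr18}.

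This paper proves the following three theorems. The first places the problem with interval processing times at the second level of the polynomial hierarchy.

\begin{theorem}
\label{thm:hard}
Consider minmax regret $1||\sum U_j$ with interval processing times.
\begin{enumerate}
\item Deciding whether $\Ropt\le r$ is $\Sigma_2^p$-complete and strongly NP-hard, even for $r=1$ and a common due date. Deciding whether a given sequence has maximum regret at least $2$ is NP-complete.
\item Fix $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm guarantees regret at most $(2-\varepsilon)\Ropt$ for a common due date, or at most $(2-\varepsilon)\Ropt+n^{1-\varepsilon}$ for general due dates. The same holds for algorithms with an NP oracle, unless $\Sigma_2^p=\mathrm P^{\mathrm{NP}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:alg}
For interval processing times and a common due date, a sequence with maximum regret at most $\min\{2\Ropt+4,\,6\Ropt\}$ can be found in polynomial time.
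\end{theorem}

\begin{theorem}
\label{thm:other}
\begin{enumerate}
\item For minmax regret $1||\sum U_j$ with interval due dates, deciding whether $\Ropt\le r$ is strongly NP-complete.
\item Minmax regret $1|p_j=1|\sum w_jU_j$ with interval weights and arbitrary due dates can be solved in $O(n^3)$ time.
\end{enumerate}
\end{theorem}

Several interval regret problems are already known to be $\Sigma_2^p$-complete \cite{DW,GOW}, but their deterministic versions are NP-hard. Here the deterministic version with a common due date is solved by sorting. The second level arises because the uncertain numbers appear in the constraints. For the same reason, the midpoint $2$-approximation for linear objectives \cite{KZ06} does not apply.

Section~\ref{sec:prelims} gives the definitions. Section~\ref{sec:reduction} shows that only one scenario has to be examined for each set of jobs that the optimal schedule might complete on time. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:alg} describes the algorithm of Theorem~\ref{thm:alg} and reduces its analysis to one lemma, which is proved in Section~\ref{sec:key}. Section~\ref{sec:other} proves Theorem~\ref{thm:other}, and Section~\ref{sec:conc} lists some remaining questions.

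{\em Note: As in \cite{Dr17,Dr18}, the sequence is not adaptive. Every job is processed in its turn, even if it has become certain to be late.}

\section{Preliminaries}
\label{sec:prelims}

\subsection{Late Jobs on One Machine}

The jobs are $J=\{1,\ldots,n\}$. For a vector $x$ and $S\subseteq J$, set $x(S)=\sum_{j\in S}x_j$. For a real number $z$, set $(z)^+=\max\{z,0\}$.

A {\em sequence} $\pi$ is a permutation of $J$, processed from time $0$ without idle time. Its {\em $k$-th prefix} is the set of its first $k$ jobs. Job $j$ is {\em on time} if its completion time $C_j$ is at most $d_j$. A set $Y\subseteq J$ is {\em feasible} if some sequence has all of $Y$ on time. Ordering $Y$ by due dates gives the standard test.

\begin{observation}
\label{obs:edd}
$Y$ is feasible if and only if $p(\{j\in Y: d_j\le t\})\le t$ for every due date $t$.
\end{observation}

\subsection{Regret}

All input numbers, including interval endpoints, are nonnegative integers. Scenarios may take any real values in the intervals.

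\begin{definition}[Regret]
Let $\ON(\pi:s)$ be the number of on-time jobs of $\pi$ in scenario $s$. Let $\OPT(s)$ be the largest size of a set that is feasible in $s$. Then
$$
\Rmax(\pi)=\max_s\bigl\{\OPT(s)-\ON(\pi:s)\bigr\}
\quad\mbox{and}\quad
\Ropt=\min_\pi \Rmax(\pi).
$$
In the weighted problem, sizes are replaced by total weights.
\end{definition}

Until Section~\ref{sec:other}, only the processing times are uncertain. A scenario is then a vector $p$ with $p_j\in[\ell_j,u_j]$, and we set $\delta_j=u_j-\ell_j$.

\section{Reduction to one scenario per feasible set}
\label{sec:reduction}

A worst-case scenario may need values strictly inside the intervals. We therefore fix the set $Y$ against which $\pi$ is compared, and ask which scenario delays $\pi$ the most while keeping $Y$ feasible.

\begin{definition}
Let $\pi$ be a sequence and let $Y$ be feasible in scenario $\ell$. Start with $p_j=\ell_j$ for $j\in Y$ and $p_j=u_j$ for $j\notin Y$. Go through $Y$ in the order of $\pi$, raising each $p_j$ as far as possible subject to $p_j\le u_j$ and the feasibility of $Y$. The resulting integral scenario is $p^Y$.
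\end{definition}

The next lemma is an instance of the greedy property of polymatroids \cite{Edm}. We prove it by shifting time between pairs of jobs, in the way that Golin and Sandeep \cite{GoSa} shift vertex weights in minmax regret sink location.

\begin{lemma}
\label{lem:shift}
If $Y$ is feasible in scenario $p$, then every job of $\pi$ completes at least as late in $p^Y$ as in $p$.
\end{lemma}

\begin{proof}
Consider the scenarios in which $Y$ is feasible and every job of $\pi$ completes at least as late as in $p$. They form a nonempty compact set. Let $q$ be its lexicographically largest member, with coordinates ordered by $\pi$. Then $q_j=u_j$ for $j\notin Y$.

Suppose $q\ne p^Y$, and let $i\in Y$ be the first job of $\pi$ on which they differ. The greedy choice of $p^Y_i$ gives $q_i<p^Y_i\le u_i$. Since $q_i$ cannot be raised, the constraint of Observation~\ref{obs:edd} is tight in $q$ for some due date $t\ge d_i$. Take the smallest such $t$. As $p^Y$ also satisfies this constraint, some $j\in Y$ has $d_j\le t$ and $q_j>p^Y_j\ge\ell_j$. This job follows $i$ in $\pi$.

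Shift a small amount of time from $q_j$ to $q_i$. The constraints for due dates at least $t$ are unchanged, those for due dates in $[d_i,t)$ were slack, and the others do not involve $i$. So $Y$ stays feasible. No completion time decreases, because $i$ precedes $j$. This contradicts the choice of $q$.
\end{proof}

\begin{corollary}
\label{cor:member}
$\Rmax(\pi)=\max_Y\{|Y|-\ON(\pi:p^Y)\}$, where $Y$ ranges over the sets feasible in $\ell$. Hence deciding whether $\Rmax(\pi)>r$ is in NP, and deciding whether $\Ropt\le r$ is in $\Sigma_2^p$.
\end{corollary}

\begin{proof}
Each term is at most the regret of $\pi$ in $p^Y$. Conversely, if $Y$ is optimal for $p$, then Lemma~\ref{lem:shift} gives $\OPT(p)-\ON(\pi:p)\le |Y|-\ON(\pi:p^Y)$.
\end{proof}

Now let all jobs have the same due date $d$.

\begin{lemma}
\label{lem:test}
Let $S,Y\subseteq J$. A scenario with $p(Y)\le d<p(S)$ exists if and only if
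\begin{equation}
\label{eq:test}
u(S)>d,\qquad \ell(Y)\le d,\qquad \ell(Y\setminus S)<u(S\setminus Y).
\end{equation}
\end{lemma}

\begin{proof}
The middle condition is clearly necessary, so assume it. Apply Lemma~\ref{lem:shift} to a sequence that starts with $S$. The largest value of $p(S)$ subject to $p(Y)\le d$ is
$$p^Y(S)=u(S\setminus Y)+\min\{u(S\cap Y),\ d-\ell(Y\setminus S)\}.$$
This exceeds $d$ exactly when the other two conditions hold.
\end{proof}

\begin{definition}
$S$ is {\em safe} if $u(S)\le d$. For safe $S$, set $\rho(S)=-\infty$. Otherwise set
$$\rho(S)=\max\{|Y|-|S|+1 \,:\, Y \mbox{ satisfies } (\ref{eq:test})\}.$$
\end{definition}

A sequence with prefixes $S_1,\ldots,S_n$ has at most $k-1$ on-time jobs exactly when $p(S_k)>d$. Therefore
\begin{equation}
\label{eq:prefix}
\Rmax(\pi)=\max\{0,\rho(S_1),\ldots,\rho(S_n)\}.
\end{equation}

\section{The proof of Theorem~\ref{thm:hard}}
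\label{sec:hard}

\subsection{Blocking Subset Sums}

An instance of {\sc Subset Sum Blocking} consists of positive integers $a_1,\ldots,a_m$, a target $t$ and a budget $q$. The question is whether at most $q$ of the $m$ items can be deleted so that no subset of the remaining items sums to $t$.

\begin{lemma}
\label{lem:ssb}
{\sc Subset Sum Blocking} is $\Sigma_2^p$-complete. It is NP-hard when all numbers are polynomially bounded in $m$.
\end{lemma}

\begin{proof}
The first statement is due to Gr\"une and Wulf \cite{GW}, who call the problem minimum cardinality interdiction for subset sum. For the second we reduce from {\sc Vertex Cover}, using numbers with distinct pairwise sums as Caprara et al.~\cite{CCLW} do for bilevel knapsack.

Let the graph have vertices $1,\ldots,\nu$. Set $s_v=2\nu v^2+v$ and $L=1+\sum_v s_v$. For $v\ne w$, the sum $s_v+s_w$ determines $v+w$ and $v^2+w^2$, and hence $\{v,w\}$. Create an item $L+s_v$ for each vertex $v$ and an item $5L-s_v-s_w$ for each edge $vw$. Set $t=7L$.

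A nonempty set of vertex items does not sum to a multiple of $L$, and two edge items sum to more than $8L$. So a subset summing to $t$ has exactly one edge item. It must then have exactly two vertex items, and these must be the endpoints of the edge. Deleting an edge item is no better than deleting one of its endpoints. Thus $q$ deletions suffice if and only if the graph has a vertex cover of size at most $q$.
\end{proof}

\subsection{The Construction}

Take an instance of {\sc Subset Sum Blocking} and set $A=\sum_i a_i$. We may assume $1\le t\le A$ and $q\le m$, since the other cases are trivial. Set
$$
K=4A,\qquad M=K(mA+t)-2A,\qquad d=(2m+1)M-A+t.
$$
Note that $M\ge 6A$. Create the following $3m+1$ jobs, all with due date $d$.
\begin{center}
\begin{tabular}{l|c|c|c}
type & number & $\ell_j$ & $\delta_j$\\ \hline
item $j$ & $m$ & $M-a_j$ & $K(A+a_j)$\\
filler & $m+q$ & $M$ & $KA$\\
decoy & $m+1-q$ & $M$ & $2M$
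\end{tabular}
\end{center}
Set $a_j=0$ for fillers and decoys, so that $\ell(Y)=|Y|M-a(Y)$ for every $Y$. We use two facts:
\begin{equation}
\label{eq:F1}
(2m+2)M-A\ge d+1,
\end{equation}
\begin{equation}
\label{eq:F2}
\ell(J\setminus Z)=d-t+a(Z)\quad\mbox{whenever } |Z|=m.
\end{equation}

\begin{definition}
Let $S$ be the set of the first $2m$ jobs of $\pi$. Then $\pi$ is {\em blocking} if $S$ contains no decoy and no $I\subseteq S$ has $a(I)=t$.
\end{definition}

If $S$ contains no decoy, it omits exactly $q$ of the items and fillers. So a blocking sequence exists if and only if the {\sc Subset Sum Blocking} instance has answer yes.

\begin{lemma}
\label{lem:gap}
\begin{enumerate}
\item[(a)] If $\pi$ is not blocking, there are a scenario $p$ and a set $Y$ of $2m+1$ jobs with $p(Y)\le d$ and $p(S)\ge d+1$.
\item[(b)] If $\pi$ is blocking, then $\ON(\pi:p)\ge|Y|-1$ for every scenario $p$ and every $Y$ with $p(Y)<d+1$.
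\end{enumerate}
In particular, $\Rmax(\pi)\le1$ if $\pi$ is blocking, and $\Rmax(\pi)\ge 2$ otherwise.
\end{lemma}

\begin{proof}
(a) First suppose that $S$ contains a decoy $j$. Let $Z$ consist of $j$ and $m-1$ other fillers or decoys, and set $Y=J\setminus Z$. Give $j$ its upper bound and all other jobs their lower bounds. By (\ref{eq:F2}) and (\ref{eq:F1}), $p(Y)=d-t$ and $p(S)\ge 2mM-A+2M\ge d+1$.

Otherwise $S$ contains a set $I$ of items with $a(I)=t$, and at least $m$ fillers. Extend $I$ by fillers to a set $Z\subseteq S$ of size $m$, and set $Y=J\setminus Z$. Give $Z$ its upper bounds and $Y$ its lower bounds. Then $p(Y)=d$. Since $\delta(Z)=K(mA+t)=M+2A$,
$$p(S)\ge 2mM-A+M+2A=d+2A-t\ge d+1.$$

(b) The first $2m-1$ jobs take time at most
$$(2m-1)M+2mKA=(2m+1)M-2Kt+4A\le d,$$
so $\ON(\pi:p)\ge 2m-1$. By (\ref{eq:F1}), $|Y|\le 2m+1$. It remains to show that $p(S)\le d$ when $|Y|=2m+1$.

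Set $Z=J\setminus Y$. By integrality $\ell(Y)\le d$, so (\ref{eq:F2}) gives $a(Z)\le t$. Since $\pi$ is blocking, $a(S\cap Z)\le t-1$, and therefore
$$\delta(S\cap Z)\le K(mA+t-1)=M-2A.$$
Also $\ell(S)-\ell(Y)\le A-M$. Thus
$$p(S)-p(Y)\le u(S\setminus Y)-\ell(Y\setminus S)=\delta(S\cap Z)+\ell(S)-\ell(Y)\le -A\le-1,$$
and $p(S)<d$.
\end{proof}

\subsection{Completing the Proof}

All numbers in the construction are polynomial in $m$ and $A$. Lemmas~\ref{lem:ssb} and \ref{lem:gap} and Corollary~\ref{cor:member} therefore give the first sentence of Theorem~\ref{thm:hard}(1). For the second sentence take $q=0$. A sequence with the decoys last then has $\Rmax\ge2$ if and only if some subset of the items sums to $t$.

For Theorem~\ref{thm:hard}(2), take $c$ copies of the construction. Set $F=4u(J)$, where $J$ is the job set of one unscaled copy, and multiply the intervals of copy $i$ by $F^i$. Let $P_i$ be the sum of the upper bounds in copies $1,\ldots,i-1$, so $P_i\le F^i/2$. Give copy $i$ the due date $F^id+P_i$, which is less than $F^i(d+1)$.

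Suppose that a blocking sequence exists. Use it within each copy, and run the copies in order. Copy $i$ starts by time $P_i$, so each of its jobs that would be on time in the unscaled copy is on time. The jobs of copy $i$ in any feasible set take total time less than $F^i(d+1)$. By Lemma~\ref{lem:gap}(b), each copy contributes at most $1$ to the regret. So $\Ropt\le c$.

Next let $\pi$ be any sequence whose restriction to every copy is not blocking. Use the scenario of Lemma~\ref{lem:gap}(a), scaled, in each copy. The $2m$-th job of copy $i$ completes no earlier than $F^i(d+1)$, so at most $2m-1$ jobs of each copy are on time. Running the sets $Y$ in the order of the copies puts $2m+1$ jobs of each copy on time. So $\Rmax(\pi)\ge2c$.

For a common due date take $c=1$. For general due dates take $c=\lceil((3m+1)/\varepsilon)^{1/\varepsilon}\rceil+1$. The instance then has polynomial size, and $n^{1-\varepsilon}<\varepsilon c$. In both cases, an algorithm with the stated guarantee returns, on a yes-instance, a sequence with regret below $2c$. This sequence is blocking on some copy. On a no-instance no sequence is blocking on any copy. The blocking property can be tested with an NP oracle, and in polynomial time if the $a_i$ are polynomially bounded. Lemma~\ref{lem:ssb} now completes the proof of Theorem~\ref{thm:hard}. \qed

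\section{The Algorithm}
\label{sec:alg}

In this section and the next, all jobs have due date $d$. Let $\mu_j=(\ell_j+u_j)/2$, and number the jobs so that $\mu_1\le\cdots\le\mu_n$.

By (\ref{eq:prefix}), we need a chain of sets from $\emptyset$ to $J$ on which $\rho$ is small. Since $\rho$ is hard to compute, we replace it by a linear programming bound. Dualizing a relaxation of the adversary's problem is also the starting point of the heuristic in \cite{Dr17}. Our dual has only two variables, and this leads to a small family of candidate sets.

\subsection{A Bound with Two Parameters}

\begin{definition}
Let $\Lambda=\{(\alpha,\beta):0\le\alpha\le\beta\}$. For $S\subseteq J$ and $\lambda=(\alpha,\beta)\in\Lambda$, set
\begin{align*}
\Out(S:\lambda)&=\sum_{j\notin S}(1-\beta\ell_j)^+,\\
\In(S:\lambda)&=\sum_{j\in S}(\alpha\delta_j+\beta\ell_j-1)^+,\\
\Gap(S:\lambda)&=(\beta-\alpha)(d-\ell(S)),
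\end{align*}
and let $\Phi(S:\lambda)$ be the sum of these three terms. Set $\phi(S)=-\infty$ if $S$ is safe, and $\phi(S)=\min_{\lambda\in\Lambda}\Phi(S:\lambda)$ otherwise.
\end{definition}

Note that $\Phi(S:\lambda)$ is convex in $\lambda$.

\begin{lemma}
\label{lem:lp}
If $S$ is not safe, then $\phi(S)$ can be computed in polynomial time and
$$\rho(S)-1\le\phi(S)<\rho(S)+1.$$
\end{lemma}

\begin{proof}
Set $c_j=u_j$ for $j\in S$ and $c_j=\ell_j$ for $j\notin S$. The last condition in (\ref{eq:test}) says that $c(Y)<u(S)$. Consider the linear program
$$
V=\max\Bigl\{\sum_j y_j \,:\, \sum_j\ell_jy_j\le d,\ \ \sum_j c_jy_j\le u(S),\ \ 0\le y_j\le1\Bigr\}.
$$
With multipliers $\beta-\alpha$ and $\alpha$ on the two knapsack constraints, the dual objective is
$$
(\beta-\alpha)d+\alpha u(S)+\sum_{j\notin S}(1-\beta\ell_j)^++\sum_{j\in S}(1-\beta\ell_j-\alpha\delta_j)^+.
$$
Applying $(-z)^+=(z)^+-z$ in the last sum turns this into $\Phi(S:\lambda)+|S|$. So $V=\phi(S)+|S|$. Every $Y$ satisfying (\ref{eq:test}) is a feasible solution, which gives the left inequality.

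For the right inequality it suffices to find a set satisfying (\ref{eq:test}) of size greater than $V-2$. An optimal vertex $y$ has at most two fractional coordinates. Set $Y=\{j:y_j=1\}$. If some $y_j$ is fractional, then $c_j>0$, since otherwise $y_j$ could be raised. In this case $c(Y)<u(S)$ and $|Y|>V-2$. If $y$ is integral, then $|Y|=V$. As $u(S)>0$, removing at most one job from $Y$ makes $c(Y)<u(S)$.
\end{proof}

Adding a job $j$ to $S$ changes $\Phi(S:\lambda)$ by an amount that does not depend on $S$, namely
\begin{equation}
\label{eq:f}
f_j(\lambda)=
\begin{cases}
\alpha u_j-1 & \mbox{if } \beta\ell_j\ge1,\\
\max\{\alpha u_j+\beta\ell_j-2,\ \alpha\ell_j-1\} & \mbox{if } \beta\ell_j<1.
\end{cases}
\end{equation}

\begin{definition}
Set $\kappa_j(\lambda)=\alpha u_j+\min\{\beta\ell_j,1\}$ and $T(\lambda)=\{j:\kappa_j(\lambda)\le2\}$.
\end{definition}

In the second case of (\ref{eq:f}), $\alpha\ell_j-1$ is negative. This gives the following.

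\begin{observation}
\label{obs:f}
$f_j(\lambda)\ge-1$, and $f_j(\lambda)$ has the same sign (negative, zero or positive) as $\kappa_j(\lambda)-2$. In particular, $T(\lambda)$ minimizes $\Phi(S:\lambda)$ over all $S\subseteq J$.
\end{observation}

\subsection{Searching the Candidate Sets}

Let $\mathcal F$ consist of $\emptyset$ and all sets $T(\lambda)$ with $\lambda\in\Lambda$. It contains $J=T(0,0)$. The set $T(\lambda)$ is constant on each face of the arrangement of the lines
$$\alpha u_j=1,\qquad \alpha u_j+\beta\ell_j=2,\qquad \alpha=0,\qquad \alpha=\beta.$$
So $\mathcal F$ has $O(n^2)$ members and can be listed in polynomial time.

Build a directed graph on $\mathcal F$ with an arc from $S$ to $S'$ whenever $S\subsetneq S'$. Adding the jobs of $S'\setminus S$ to $S$ one at a time, by increasing index, produces the {\em intermediate sets} of the arc, the last of which is $S'$. The {\em weight} of the arc is the largest value of $\phi$ on its intermediate sets.

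A path from $\emptyset$ to $J$ defines a sequence whose nonempty prefixes are the intermediate sets of its arcs. The algorithm finds a path whose largest weight is as small as possible, and returns the corresponding sequence. This takes polynomial time. Section~\ref{sec:key} proves

\begin{lemma}
\label{lem:key}
There is a path from $\emptyset$ to $J$ on which every arc has weight less than $2\Ropt+4$.
\end{lemma}

By Lemma~\ref{lem:lp}, every prefix of the returned sequence then has $\rho<2\Ropt+5$. Since regrets are integers, (\ref{eq:prefix}) shows that its maximum regret is at most $2\Ropt+4$. This is at most $6\Ropt$ unless $\Ropt=0$. The next lemma handles that case, and so completes the proof of Theorem~\ref{thm:alg}.

\begin{lemma}
\label{lem:zero}
In polynomial time one can find a sequence with $\Rmax=0$, or determine that none exists.
\end{lemma}

\begin{proof}
Set $N=\OPT(\ell)$ and $h=\OPT(u)$. If $h=N$, sorting by $u_j$ gives regret $0$, so assume $h<N$. Safe sets, and sets with more than $N$ jobs, have $\rho\le0$. We claim that an unsafe set $S$ with $|S|\le N$ has $\rho(S)\le0$ if and only if $\ell(S)\le d$ and
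\begin{equation}
\label{eq:swap}
u_i\le\ell_j\quad\mbox{or}\quad \ell_j-\ell_i>d-\ell(S)\qquad\mbox{for all } i\in S,\ j\notin S.
\end{equation}

If $\ell(S)>d$, scenario $\ell$ shows that $\rho(S)\ge1$. If (\ref{eq:swap}) fails for $i,j$, then $Y=(S\setminus\{i\})\cup\{j\}$ satisfies (\ref{eq:test}), and again $\rho(S)\ge1$. Conversely, suppose that both conditions hold and $\rho(S)\ge1$. By Lemma~\ref{lem:test}, after discarding jobs if necessary, some $Y$ with $|Y|=|S|$ satisfies (\ref{eq:test}). Pair the jobs $i\in S\setminus Y$ with the jobs $j\in Y\setminus S$. By (\ref{eq:swap}), every pair has $\ell_j\ge\ell_i$. By (\ref{eq:test}), some pair has $u_i>\ell_j$, and hence $\ell_j-\ell_i>d-\ell(S)$. So $\ell(Y)>d$, a contradiction.

The claim lets us test any given sequence for regret $0$. Let $\pi_0$ be obtained by sorting the jobs lexicographically by $(\ell_j,u_j)$, and then re-sorting the first $h+1$ jobs by $u_j$. We show that it suffices to test $\pi_0$.

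Suppose that some sequence, with prefixes $S_k$, has regret $0$. For $h<k\le N$ the set $S_k$ is unsafe, so it satisfies $\ell(S_k)\le d$ and (\ref{eq:swap}). Hence no job of $S_k$ is lexicographically larger than a job outside $S_k$. So $S_k$ and the $k$-th prefix of $\pi_0$ have the same multiset of intervals, and the same value of $\rho$. Furthermore, scenario $u$ shows that $S_h$ is safe. The $h$-th prefix of $\pi_0$ omits a job of largest $u_j$ from its $(h+1)$-th prefix, so it is safe too. By (\ref{eq:prefix}), $\Rmax(\pi_0)=0$.
\end{proof}

\section{The proof of Lemma~\ref{lem:key}}
\label{sec:key}

If $J$ is safe, all weights are $-\infty$, so assume that it is not. Set $Q=\Ropt+2$. Let $\emptyset=S_0,S_1,\ldots,S_n$ be the prefixes of an optimal sequence. Let $k_0$ be the last index for which $S_{k_0}$ is safe, and $k_1$ the last index with $\ell(S_{k_1})\le d$. Then $k_0<n$ and $k_0\le k_1$.

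The optimal sequence first gives a continuous curve in $\Lambda$ along which $\Phi$ is small. We then make the curve monotone, losing a factor of $2$. Along a monotone curve the sets $T(\lambda)$ are nested, so they form a path in the graph.

\claim{1} There are a continuous curve $\lambda(x)=(\alpha(x),\beta(x))$ in $\Lambda$ and a nondecreasing family of sets $S(x)$, for $x\in[k_0,k_1+1]$, such that
\begin{itemize}
\item $\Phi(S(x):\lambda(x))<Q$ and $\ell(S(x))\le d$ for all $x$;
\item $S(k_0)=S_{k_0}$, $\alpha(k_0)=\beta(k_0)$ and $\alpha(k_1+1)=0$.
\end{itemize}

For $k>k_0$, (\ref{eq:prefix}) and Lemma~\ref{lem:lp} give a point $\lambda^k$ with $\Phi(S_k:\lambda^k)<Q-1$. Since $f_j\ge-1$, also $\Phi(S_{k-1}:\lambda^k)<Q$. Set $\lambda(k)=\lambda^k$ for $k_0<k\le k_1$.

To define the first point, write $\lambda^{k_0+1}=(\alpha_0,\beta_0)$ and set $\lambda(k_0)=(\beta_0,\beta_0)$. For the set $S_{k_0}$, raising $\alpha$ from $\alpha_0$ to $\beta_0$ increases $\In$ by at most $(\beta_0-\alpha_0)\delta(S_{k_0})$. It decreases $\Gap$ by $(\beta_0-\alpha_0)(d-\ell(S_{k_0}))$, which is at least as much because $S_{k_0}$ is safe. So $\Phi(S_{k_0}:\lambda(k_0))<Q$.

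To define the last point, note that for every $S$,
$$\Phi(S:(0,\beta))+|S|=\beta d+\sum_j(1-\beta\ell_j)^+.$$
By duality, the minimum of the right side over $\beta\ge0$ is
$$\max\Bigl\{\sum_jy_j \,:\, \sum_j\ell_jy_j\le d,\ 0\le y_j\le1\Bigr\},$$
which is less than $\OPT(\ell)+1$. Scenario $\ell$ shows that $\OPT(\ell)\le k_1+\Ropt$. So we can choose $\lambda(k_1+1)=(0,\beta)$ with $\Phi(S_{k_1}:\lambda(k_1+1))<Q$.

For each $k$ with $k_0\le k\le k_1$, we now have $\Phi(S_k:\lambda)<Q$ at both $\lambda(k)$ and $\lambda(k+1)$. By convexity the same holds on the segment between them. Interpolating $\lambda$ linearly and setting $S(x)=S_{\min\{\lfloor x\rfloor,k_1\}}$ proves Claim 1.

\medskip
Now take running minima. Set
$$
\bar\alpha(x)=\min_{k_0\le y\le x}\alpha(y),\qquad
\bar\beta(x)=\min_{k_0\le y\le x}\beta(y),\qquad
\bar\lambda(x)=(\bar\alpha(x),\bar\beta(x)).
$$
This curve lies in $\Lambda$, is continuous, and is nonincreasing in both coordinates.

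\claim{2} $\Phi(T(\bar\lambda(x)):\bar\lambda(x))<2Q$ for all $x$.

\medskip
Let $O(y)$, $I(y)$ and $G(y)$ be the terms $\Out$, $\In$ and $\Gap$ of $\Phi(S(y):\lambda(y))$. All three are nonnegative, since $\ell(S(y))\le d$. Choose $x_1,x_2\le x$ with $\bar\alpha(x)=\alpha(x_1)$ and $\bar\beta(x)=\beta(x_2)$. Set $x'=\max\{x_1,x_2\}$ and $S=S(x')$. Then
\begin{align*}
\Out(S:\bar\lambda(x))&\le O(x_2) &&\mbox{because } S\supseteq S(x_2),\\
\In(S:\bar\lambda(x))&\le I(x') &&\mbox{because } \bar\alpha(x)\le\alpha(x') \mbox{ and } \bar\beta(x)\le\beta(x'),\\
\Gap(S:\bar\lambda(x))&\le G(x_1) &&\mbox{because } \bar\beta(x)\le\beta(x_1) \mbox{ and } \ell(S(x_1))\le\ell(S)\le d.
\end{align*}
Since $x'\in\{x_1,x_2\}$, the sum of the right sides is at most
$$\Phi(S(x_1):\lambda(x_1))+\Phi(S(x_2):\lambda(x_2))<2Q.$$
Claim 2 now follows from Observation~\ref{obs:f}.

\medskip
Set $T_0=T(\bar\lambda(k_0))=T(\beta_0,\beta_0)$.

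\claim{3} There is a path from $T_0$ to $J$ on which every arc has weight less than $2Q$.

\medskip
Each $\kappa_j(\bar\lambda(x))$ is continuous and nonincreasing in $x$. It is at most $1$ at $x=k_1+1$, where $\bar\alpha=0$. Let $x^{(j)}$ be the first $x$ at which it is at most $2$. Then $T(\bar\lambda(x))=\{j:x^{(j)}\le x\}$, so the distinct sets $T(\bar\lambda(x))$ form a path from $T_0$ to $J$.

An arc of this path adds exactly the jobs with $x^{(j)}=x$, for some $x>k_0$. By continuity these jobs have $\kappa_j(\bar\lambda(x))=2$, and so $f_j(\bar\lambda(x))=0$. Hence every intermediate set $D$ of the arc satisfies
$$\phi(D)\le\Phi(D:\bar\lambda(x))=\Phi(T(\bar\lambda(x)):\bar\lambda(x))<2Q.$$
This proves Claim 3.

\claim{4} If $T_0\ne\emptyset$, the arc from $\emptyset$ to $T_0$ has weight less than $2Q$.

\medskip
Write $\beta=\beta_0$, and evaluate everything at $\lambda=(\beta,\beta)$. There $\Gap=0$ and $T_0=\{j:\beta\mu_j\le1\}$, so the intermediate sets of the arc have the form $\{1,\ldots,k\}$. Set $g_j=-f_j(\lambda)$. Then $g_j<0$ for $j\notin T_0$, and by (\ref{eq:f}),
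$$g_j=\min\{1-\beta\ell_j,\ 2-2\beta\mu_j\}\quad\mbox{for } j\in T_0.$$
Define $\psi(\mu)=\min\{1/(2\mu),\,1/\mu-\beta\}$ for $\mu>0$. This function is decreasing, and it is nonnegative when $\beta\mu\le1$. For $j\in T_0$ with $\mu_j>0$,
\begin{equation}
\label{eq:ratio}
\psi(\mu_j)\,u_j\le g_j\le2\psi(\mu_j)\,u_j.
\end{equation}
The upper bound holds because $g_j\le\min\{1,2-2\beta\mu_j\}=2\mu_j\psi(\mu_j)$ and $\mu_j\le u_j$. For the lower bound we check both terms in $g_j$. First, $2-2\beta\mu_j\ge2\mu_j\psi(\mu_j)\ge u_j\psi(\mu_j)$. Second, the inequality $1-\beta z\ge(2\mu_j-z)\psi(\mu_j)$ is linear in $z$ and holds at $z=0$ and $z=\mu_j$. So it holds at $z=\ell_j$, where $2\mu_j-z=u_j$.

Now let $D=\{1,\ldots,k\}\subseteq T_0$ be unsafe. Then $\mu_k>0$. Set $\psi=\psi(\mu_k)\ge0$ and $S=S_{k_0}$. By (\ref{eq:ratio}), $g_j\ge\psi u_j$ for $j\in D$, the case $\mu_j=0$ being trivial. Likewise $g_j\le2\psi u_j$ for $j\notin D$. Since $u(S)\le d<u(D)$,
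$$g(S\setminus D)\le2\psi\,u(S\setminus D)\le2\psi\,u(D\setminus S)\le2g(D\setminus S).$$
Also $g(D\setminus S)\le\Out(S:\lambda)\le\Phi(S:\lambda)$. Therefore
$$
\phi(D)\le\Phi(D:\lambda)=\Phi(S:\lambda)+g(S\setminus D)-g(D\setminus S)\le2\Phi(S:\lambda)<2Q.
$$
Safe intermediate sets have $\phi=-\infty$, so Claim 4 holds.

\medskip
Since $2Q=2\Ropt+4$, Claims 3 and 4 prove Lemma~\ref{lem:key}. \qed

\section{The proof of Theorem~\ref{thm:other}}
\label{sec:other}

\subsection{Interval Due Dates}

Here the $p_j$ are fixed positive integers and $d_j\in[d_j^-,d_j^+]$. The completion times $C_j$ of a sequence $\pi$ do not depend on the scenario. Set $X(\pi)=\{j:C_j\le d_j^-\}$, and define the scenario $d^\pi$ by
$$
d^\pi_j=
\begin{cases}
d_j^+ & \mbox{if } j\in X(\pi),\\
\min\{d_j^+,\,C_j-1\} & \mbox{otherwise.}
\end{cases}
$$
For unit-length jobs, the following lemma is due to Drwal \cite{Dr18}.

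\begin{lemma}
\label{lem:dd}
$\Rmax(\pi)=\OPT(d^\pi)-|X(\pi)|$.
\end{lemma}

\begin{proof}
The on-time jobs of $\pi$ in $d^\pi$ are exactly $X(\pi)$. We transform an arbitrary scenario into $d^\pi$ without decreasing the regret. First round all due dates down, which changes nothing. Next, for each on-time job $j\notin X(\pi)$, lower $d_j$ to $C_j-1$. Each such step costs $\pi$ one job and lowers $\OPT$ by at most one. Now $d_j\le d_j^\pi$ for all $j$. Raising the due dates to $d^\pi$ does not help $\pi$ and does not lower $\OPT$.
\end{proof}

Together with Moore's algorithm, this puts the decision problem in NP. For hardness we reduce from {\sc 3-Partition} \cite{GJ}. Its input is $3m$ integers $s_k\in(B/4,B/2)$ with sum $mB$, and the question is whether they can be split into $m$ groups of sum $B$. By doubling, we may assume that all $s_k\ge2$. Set $P=mB+2$. Create the following jobs, where $H$ denotes their total processing time.
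\begin{center}
\begin{tabular}{l|c|c}
job & processing time & due date interval\\ \hline
starter & $1$ & $[0,H]$\\
item $k$, \ $1\le k\le 3m$ & $s_k$ & $[0,H]$\\
separator $i$, \ $1\le i\le m$ & $P$ & $[i(B+P)+1,\ H]$\\
probe $i$, \ $1\le i\le m$ & $iP$ & $[0,\ i(B+P)-1]$
\end{tabular}
\end{center}
Only separators can belong to $X(\pi)$. We show that $\Ropt\le3m$ if and only if a partition exists.

\medskip
Suppose that a partition exists. Let $\pi$ run the starter, then group $1$, separator $1$, \ldots, group $m$, separator $m$, and finally the probes. All $m$ separators are in $X(\pi)$. Consider a set that is feasible in $d^\pi$.
\begin{itemize}
\item It omits the starter, whose due date is $0$.
\item It does not contain two probes $i<i'$, since they need time at least $(i'+1)P>i'(B+P)$.
\item If it contains probe $i$, it omits an item. Indeed, probe $i$ and groups $1,\ldots,i$ need time $i(B+P)$, and all of their due dates are smaller than this.
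\end{itemize}
So $\OPT(d^\pi)\le4m$ and $\Rmax(\pi)\le3m$.

\medskip
Conversely, suppose that $\Rmax(\pi)\le3m$, and let $e$ be the first job of $\pi$. Call the starter and the items {\em short}. Each of the $4m+1$ jobs that are not probes has $d_j^\pi\ge C_j-1$. Deleting $e$ from $\pi$ therefore puts all of them, except $e$, on time in $d^\pi$. By Lemma~\ref{lem:dd}, $\OPT(d^\pi)=4m$ and $X(\pi)$ contains every separator. If $e$ were a probe, we would have found $4m+1$ feasible jobs. The same holds if $e$ were a separator, since it has due date $H$ and could be run last. So $e$ is short.

Let $z_i$ be the $i$-th separator in the order of $\pi$. Separators $1,\ldots,i$ all complete by time $i(B+P)+1<(i+1)P$, so $z_i$ does too. Hence no probe precedes $z_i$, and the short jobs preceding $z_i$ have total length $L_i\le iB+1$. In particular, the probes follow all the separators, so probe $i$ has due date $i(B+P)-1$ in $d^\pi$.

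Fix $i$ and consider the following schedule of $4m+1$ jobs. Run the short jobs preceding $z_i$, except $e$. Then run probe $i$, the remaining short jobs, and the separators. Keep the short jobs in the order of $\pi$. The probe is exactly as long as $i$ separators, so every short job in this schedule completes at least $p_e$ earlier than in $\pi$, and is on time in $d^\pi$. The separators are on time as well. Since $\OPT(d^\pi)=4m$, the probe must be late:
$$L_i-p_e+iP\ge i(B+P).$$
Together with $L_i\le iB+1$, this gives $p_e=1$ and $L_i=iB+1$ for every $i$. So $e$ is the starter, and the separators cut the items into $m$ groups of sum $B$. This proves Theorem~\ref{thm:other}(1). \qed

\subsection{Interval Weights}

Here all $p_j=1$, the due dates are fixed, and $w_j\in[w_j^-,w_j^+]$. Jobs with due date $0$ can be discarded and due dates above $n$ can be lowered, so assume $d_j\in\{1,\ldots,n\}$. The on-time set $X$ of a sequence does not depend on the scenario. Let $w^X$ equal $w^-$ on $X$ and $w^+$ elsewhere. As usual for linear objectives, the maximum regret is
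$$
\max_{Y\ \mathrm{feasible}}\bigl\{w^+(Y\setminus X)-w^-(X\setminus Y)\bigr\}=\OPT(w^X)-w^-(X).
$$
This does not increase when $X$ grows. So it suffices to minimize it over feasible sets $X$, and then to run $X$ first, by due dates.

The constraints of Observation~\ref{obs:edd} now form an interval matrix, so $\OPT(w)$ equals the value of its linear relaxation. The dual of this relaxation also appears in the integer program of \cite{Dr18}. Let $\tau_t$ be the sum of the multipliers of the constraints for times $t,\ldots,n$. Duality gives
$$
\OPT(w)=\min_{\tau_1\ge\cdots\ge\tau_n\ge0}\Bigl\{\sum_{t=1}^n\tau_t+\sum_j(w_j-\tau_{d_j})^+\Bigr\}.
$$
For $w=w^X$, some optimal $\tau$ takes all its values in $W=\{0\}\cup\{w_j^-,w_j^+:j\in J\}$. To see this, take a maximal block of equal coordinates whose value is not in $W$. The objective is locally linear in this value. So the block can be moved, without increasing the objective, until it reaches $W$ or merges with another block.

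Substituting $w=w^X$ gives
$$
\Ropt=\min_{X,\tau}\Bigl\{\sum_{t=1}^n\tau_t+\sum_{j\notin X}(w_j^+-\tau_{d_j})^+-\sum_{j\in X}\min\{w_j^-,\tau_{d_j}\}\Bigr\},
$$
where $X$ is feasible and $\tau\in W^n$ is nonincreasing.

This minimum can be found by dynamic programming over $t=1,\ldots,n$. A state records the current value of $\tau$ and the number of jobs placed in $X$ so far, so there are $O(n^2)$ states. At time $t$, first choose $\tau_t\in W$, with $\tau_t\le\tau_{t-1}$ if $t>1$, and pay $\tau_t$. Then treat the jobs with $d_j=t$ one at a time. Leaving $j$ out of $X$ costs $(w_j^+-\tau_t)^+$. Placing $j$ in $X$ costs $-\min\{w_j^-,\tau_t\}$, and is allowed if the count stays at most $t$. There are $2n$ steps. Using running minima for the choice of $\tau_t$, each takes $O(n^2)$ time. This proves Theorem~\ref{thm:other}(2). \qed

\section{Conclusion and Possible Extensions}
\label{sec:conc}

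The difficulty of minmax regret for late jobs depends on which parameter is uncertain. The problem is polynomial for weights of unit-length jobs, NP-complete for due dates, and $\Sigma_2^p$-complete for processing times. In the last case there is no polynomial time reformulation as a single mixed-integer linear program, unless the polynomial hierarchy collapses to NP.

For a common due date, the best polynomial time approximation ratio lies between $2$ and $6$ if $\mathrm P\ne\mathrm{NP}$. The lower bound uses instances with $\Ropt\le1$, so it does not exclude a guarantee of $\Ropt+O(1)$. In our analysis the factor $2$ enters only in Claims 2 and 4 of Section~\ref{sec:key}. A family of candidate sets larger than $\mathcal F$ might avoid it.

For interval processing times and general due dates, Theorem~\ref{thm:hard} does exclude an additive guarantee of this kind. We do not know whether a constant ratio is achievable there. The on-time jobs no longer form a prefix, so (\ref{eq:prefix}) fails and the method of Section~\ref{sec:alg} does not carry over directly.

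Finally, the reduction in Section~\ref{sec:other} uses jobs of different lengths. It leaves open the question of \cite{Dr18} about unit-length jobs with fixed weights and interval due dates.

\end{document}
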